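# A short proof of well-posedness for the Krejčí–Rocca water–ice model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krejčí and Rocca proved existence, a time-independent upper bound for the temperature and, for constant conductivity, uniqueness in a model of water freezing in an elastic container. We give a shorter, self-contained proof of their full theorem. The main simplification is in the upper bound, which needs no Moser iteration. If the maximum $M$ of the temperature $\theta$ is large, a first-order differential inequality shows that the space-time set $\{\theta>M/2\}$ has measure at least a fixed positive constant. The entropy production shows that its measure is $O(M^{-4/3})$. Hence $M$ is bounded.

## 1. Introduction

### The system

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain, let $Q_T=\Omega\times(0,T)$, and let $\|\cdot\|_r$ be the norm of $L^r(\Omega)$. The unknowns are the absolute temperature $\theta$, the volume increment $U$ and the liquid fraction $\chi$. We normalize the physical constants as in the main theorem of [KR]. Given constants $K>0$, $g$, $\zeta$, put

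$$
e(r)=\int_0^r c_1(\rho)\,d\rho,\qquad s(r)=\int_0^r\frac{c_1(\rho)}{\rho}\,d\rho,\qquad f(r)=e(r)-rs(r),
$$

$$
S=U-1+\chi,\qquad V(t)=\int_\Omega U\,dx+P(t),\qquad q(x)=g(\zeta-x_3)+1,\qquad p=KV+q,
$$

$$
\mathcal A=\lambda(\chi)S+p,\qquad \mathcal B=c'(\chi)\big(f(\theta)-f(1)\big)-2\theta,\qquad \mathcal C=\tfrac12\lambda'(\chi)S^2+\lambda(\chi)S+2 .
$$

Our $e,s,f,P,K$ are called $e_1,s_1,f_1,P_0,K_\Gamma$ in [KR]. The heat source and the conduction term are

$$
F(\theta,U,\chi)=-\mathcal A\,U_t-\big[\mathcal C+c'(\chi)(e(\theta)-f(1))\big]\chi_t,
$$

$$
\ell(\chi;\theta,w)=\int_\Omega\kappa(\chi)\nabla\theta\cdot\nabla w+\int_{\partial\Omega}h(\theta-\theta_\Gamma)w .
$$

With $I$ the indicator function of $[0,1]$, the system is

$$
\int_\Omega c(\chi)e(\theta)_t\,w+\ell(\chi;\theta,w)=\int_\Omega Fw\qquad\text{for all }w\in H^1(\Omega),\tag{1}
$$

$$
U_t=\theta-\mathcal A,\tag{2}
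$$

$$
\gamma(\theta)\chi_t+\partial I(\chi)\ni-\mathcal B-\mathcal C,\tag{3}
$$

with initial values $(\theta^0,U^0,\chi^0)$. We assume the following, with positive constants $c_*,\underline c,\lambda_*,\kappa_*,\gamma_*,\theta_*,\theta^*$.

**(H1)** $c,\lambda\in C^{1,1}([0,1])$ and $\kappa\in C^{0,1}([0,1])$ satisfy $c\ge c_*$, $c'\ge\underline c$, $\lambda\ge\lambda_*$, $\kappa\ge\kappa_*$. The function $\gamma\ge\gamma_*$ is locally Lipschitz on $(0,\infty)$, and $0\le h\in L^\infty(\partial\Omega)$.

**(H2)** $c_1$ is continuous and positive on $(0,\infty)$, and
$$\int_0^1\frac{c_1(r)}r\,dr<\infty,\qquad \int_0^1\frac{c_1(r)}{r^2}\,dr=\infty,\qquad \lim_{r\to\infty}\frac{c_1(r)}r=\infty .$$

**(H3)** $\theta^0\in H^1(\Omega)$ and $\theta_\Gamma\in H^1(0,T;L^2(\partial\Omega))$ take values in $[\theta_*,\theta^*]$. Moreover $P\in W^{1,1}(0,T)$, $U^0,\chi^0\in L^\infty(\Omega)$ and $0\le\chi^0\le1$.

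All of this is assumed in [KR]. Positivity of the specific heat $c_1$ on $(0,1)$ is tacit there: it makes (1) parabolic and is used in Sections 5.2 and 5.3 of that paper.

Let $X_T=H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;H^1(\Omega))$. A *solution on $[0,T]$* is a triple with
$$\theta\in X_T,\qquad \theta>0,\qquad 0\le\chi\le1,\qquad \theta,\ 1/\theta,\ U,\ U_t,\ \chi_t\in L^\infty(Q_T)$$
that takes the initial values and satisfies (1) for a.e. $t$ and (2), (3) a.e. in $Q_T$. Fix any constant $\bar\theta>0$ and set
$$
D(T)=\int_0^T|P'|\,dt+\int_0^T\!\!\int_{\partial\Omega}h\Big(\sqrt{\theta_\Gamma}-\sqrt{\bar\theta}\Big)^2 .
$$

**Theorem.** *Assume (H1)–(H3).*

**(a)** *There is a solution on $[0,T]$. Every solution satisfies $0<\theta^\flat(T)\le\theta\le\theta^\sharp$ with constants determined by the data, and $\theta^\sharp$ depends on $T$ only through an upper bound for $D(T)$. If $U^0,\chi^0\in H^1(\Omega)$, then $\nabla U,\nabla\chi\in L^\infty(0,T;L^2(\Omega))$.*

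**(b)** *If (H3) holds for every $T$, with the same $\theta_*,\theta^*$, there is a solution on $[0,\infty)$. If also $D(\infty)<\infty$, then $\theta^\sharp$ can be chosen independently of $T$.*

**(c)** *If $\kappa$ is constant, the solution is unique. If hats denote differences of two solutions and of their data, then*
$$
\int_0^T\|\hat\theta\|_2^2\,dt+\sup_{t\le T}\big(\|\hat U\|_2^2+\|\hat\chi\|_2^2\big)\le C\Delta,
$$
$$
\Delta:=\|\hat\theta^0\|_2^2+\|\hat U^0\|_2^2+\|\hat\chi^0\|_2^2+\int_0^T|\hat P|^2+\int_0^T\!\!\int_{\partial\Omega}h\,\hat\theta_\Gamma^2 .
$$
*Here $C$ depends only on $T,\theta_*,\theta^*$ and bounds for $\|U^0\|_\infty$ and $\|P\|_{W^{1,1}}$ in the two sets of data.*

Throughout, constants may also depend on $\Omega$, $\bar\theta$ and the fixed coefficients.

### Previous results

The model was derived in [KRS3]. For phase-independent $c$ and $\lambda$, well-posedness was proved by Krejčí, Rocca and Sprekels [KRS1, KRS2]. The theorem above is due to Krejčí and Rocca [KR, Theorem 4.2], under the additional assumptions listed below. I know of no other proof of it.

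The proof in [KR] truncates the nonlinearities at a specially chosen height $B(R)$ and discretizes in time. It derives discrete energy, comparison and gradient estimates and passes to the limit. It then removes the truncation by a Moser iteration with a memory term, for which it refers to [KRS1, Proposition 4.5]. Its uniqueness proof imports an $L^1$-Lipschitz estimate for time derivatives of gradient flows.

### What is new

The contribution is the proof, which is simpler in three places.

1. **The upper bound needs no iteration.** We work on true solutions, above half of their own maximum. Only one scale occurs, and the memory term is replaced by a constant. The test function $(\theta-k)^+$ and one integration in $k$ give the bound.
2. **The approximation is a linear Galerkin system with a time lag.** It need not respect energy, entropy or positivity. The time-discrete scheme and all its estimates disappear.
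3. **Uniqueness uses the energy equation in conservation form.** No estimate for $\hat\chi_t$ is needed.

As a by-product, the following assumptions of [KR] are not needed: convexity of $c$ and $\lambda$, the sign of $\lambda'$, $C^{1,1}$ regularity of $\kappa$ and $\partial\Omega$, and, for existence and uniqueness, $H^1$ regularity of $U^0$ and $\chi^0$.

Several ideas are borrowed. From [KR] we keep the energy–entropy functional, the spatially constant lower barrier, the favourable sign of the phase term at high temperature, and integration in time in the uniqueness proof (see also [CKRS]). Time lags go back to Tonelli, and a related interval-by-interval Galerkin construction appears in [CKRS]. Integrating a differential inequality in the level is a classical variant of De Giorgi's method; compare [LU, Chapter 2, Lemma 5.1].

Apart from standard facts on Sobolev spaces and ordinary differential equations, we use one classical result [B, Théorème 3.6]:

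> If $\Phi$ is proper, convex and lower semicontinuous on a Hilbert space $H$, $\Phi(u^0)<\infty$ and $\varphi\in L^2(0,T;H)$, then $u'+\partial\Phi(u)\ni\varphi$, $u(0)=u^0$, has a unique solution in $H^1(0,T;H)$.

## 2. Two lemmas

By the quoted result with $H=L^2(\Omega)$, the inclusion $\chi_t+\partial I(\chi)\ni\varphi$, $\chi(0)=\chi^0$, is uniquely solvable for $\varphi\in L^2(Q_T)$. Its solutions satisfy, almost everywhere,
$$
\chi_t\in\{0,\varphi\},\qquad \partial_t|\chi_1-\chi_2|\le|\varphi_1-\varphi_2| .\tag{4}
$$
Indeed, $\chi_t=0$ a.e. where $\chi\in\{0,1\}$, and $\partial I(\chi)=\{0\}$ elsewhere. For the inequality, multiply the difference of two inclusions by $\operatorname{sign}(\chi_1-\chi_2)$ and use the monotonicity of $\partial I$.

Since $\partial I(\chi)$ is a cone, (3) is this inclusion with
$$\varphi=G(\theta,U,\chi):=-(\mathcal B+\mathcal C)/\gamma(\theta).$$

**Lemma 1 (prescribed temperature).** *Let $\theta:Q_T\to[a,b]\subset(0,\infty)$ be measurable. Then (2), (3) have a unique bounded solution with initial values $U^0,\chi^0$, and $|U|+|U_t|+|\chi_t|\le C$. For two sets of data,*
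$$
\|\hat U(t)\|_2^2+\|\hat\chi(t)\|_2^2\le C\Big(\|\hat U^0\|_2^2+\|\hat\chi^0\|_2^2+\int_0^t\big(\|\hat\theta\|_2^2+|\hat P|^2\big)\Big).\tag{5}
$$
*The constants depend only on $a,b$ and upper bounds for $T$, $\|U^0\|_\infty$, $\max|P|$. If $\theta\in L^2(0,T;H^1)$ and $U^0,\chi^0\in H^1$, then $U,\chi\in L^\infty(0,T;H^1)$.*

*Proof.* Choose $L$ such that $|\theta-\mathcal A|\le L(1+\|U(t)\|_\infty)$ whenever $0\le\chi\le1$. By Gronwall's lemma, every bounded solution lies in the closed set
$$
\mathcal Z=\big\{(U,\chi)\in C([0,T];L^2)^2:\ 0\le\chi\le1,\ \ 1+|U(t)|\le(1+\|U^0\|_\infty)\exp(Lt)\big\}.
$$
On the corresponding bounded range, $\theta-\mathcal A$ and $G$ are bounded Lipschitz functions of $(\theta,U,\chi,p)$. Also $|\hat p|\le C(\|\hat U\|_2+|\hat P|)$.

Given $(U,\chi)\in\mathcal Z$, evaluate $\mathcal A$ and $G$ at it and solve
$$\tilde U_t=\theta-\mathcal A,\qquad \tilde\chi_t+\partial I(\tilde\chi)\ni G$$
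with the given initial values. This maps $\mathcal Z$ into itself. By (4), the $L^2$ distance of two images at time $t$ is at most $C$ times the integral over $(0,t)$ of the distance of the arguments. So the map is a contraction for the norm $\sup_t\exp(-2Ct)\|\cdot\|_2$. This gives existence and uniqueness, and (2), (4) bound $U_t,\chi_t$.

For two solutions, (2) and (4) give
$$
\partial_t\big(|\hat U|+|\hat\chi|\big)\le C\big(|\hat U|+|\hat\chi|+|\hat\theta|+|\hat p|\big).
$$
Integrating in time, taking $L^2$ norms and applying Gronwall's lemma proves (5).

The same pointwise inequality holds when hats denote the differences of one solution at the points $x+\xi$ and $x$. In that case $|\hat p|\le|g||\xi|$. Under the $H^1$ assumptions, Gronwall's lemma shows that the $L^2$ norms of $\hat U(t),\hat\chi(t)$ over $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>|\xi|\}$ are $O(|\xi|)$, uniformly in $t$. The difference-quotient characterization of $H^1$ gives the last assertion. ∎

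**Lemma 2 (comparison).** *Let $\theta\in X_T$, $v\in C^1([0,T])$, $0\le\chi\le1$, $\chi_t\in L^\infty(Q_T)$ and $F\in L^2(Q_T)$. Let $\beta$ be $C^1$, with positive bounded derivative, on an interval containing the values of $\theta$ and $v$. Suppose that (1) holds with $\beta$ in place of $e$. If*
$$
v(0)\le\theta(0),\qquad v\le\theta_\Gamma,\qquad c(\chi)\beta(v)_t\le F\ \text{ on }\{\theta<v\},
$$
*then $v\le\theta$. The same holds with all the inequalities in the display and in the conclusion reversed.*

*Proof.* Test with $w=\min\{1,(v-\theta)^+/\varepsilon\}$. Both terms of $\ell(\chi;\theta,w)$ are nonpositive, so $\int_\Omega c(\chi)(\beta(v)-\beta(\theta))_t\,w\le0$. Letting $\varepsilon\to0$ gives $\int_\Omega c(\chi)z_t\le0$ for $z=(\beta(v)-\beta(\theta))^+$. Hence
$$
\frac d{dt}\int_\Omega c(\chi)z\le\int_\Omega c(\chi)_t\,z\le C\int_\Omega c(\chi)z .
$$
Since $z(0)=0$, we get $z=0$. The reversed statement is symmetric. ∎

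## 3. Local existence

**Proposition 3.** *Suppose that $\theta^0$ and $\theta_\Gamma$ take values in $[a,b]\subset(0,\infty)$. There is a solution on $[0,\min\{\tau,T\}]$, where $\tau>0$ depends only on $a,b$ and upper bounds for $T$, $\|U^0\|_\infty$, $\max|P|$.*

*Proof.* Let $\Pi(r)=\max\{a/2,\min\{r,2b\}\}$. Let $\beta:\mathbb R\to\mathbb R$ be the function with $\beta'=c_1\circ\Pi$ that equals $e$ on $[a/2,2b]$.

*Approximation.* Choose increasing finite-dimensional subspaces $\mathcal H_n\subset H^1(\Omega)$ that contain $\theta^0$ and have dense union. Set $\theta_n(t)=\theta^0$ for $t\le0$, and
$$\vartheta_n(t)=\Pi\big(\theta_n(t-1/n)\big).$$
Let $(U_n,\chi_n)$ be given by Lemma 1 for the temperature $\vartheta_n$, and put $F_n=F(\vartheta_n,U_n,\chi_n)$. Let $\theta_n(t)\in\mathcal H_n$ solve
$$
\int_\Omega c(\chi_n)c_1(\vartheta_n)\,\partial_t\theta_n\,w+\ell(\chi_n;\theta_n,w)=\int_\Omega F_nw\qquad(w\in\mathcal H_n).\tag{6}
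$$
If $\theta_n$ is known up to time $j/n$, then $\vartheta_n,U_n,\chi_n$ are known up to time $(j+1)/n$. On the new interval, (6) is a linear ODE with bounded measurable coefficients and a uniformly positive definite mass matrix. Thus everything is defined on $[0,T]$.

By Lemma 1, $U_n$, $\partial_tU_n$, $\partial_t\chi_n$ and $F_n$ are bounded in absolute value by a constant $N$ that depends only on the quantities in the statement.

*Estimate.* Put
$$Y_n=\int_\Omega\kappa(\chi_n)|\nabla\theta_n|^2+\int_{\partial\Omega}h(\theta_n-\theta_\Gamma)^2,\qquad \delta=c_*\min_{[a/2,2b]}c_1 .$$
Taking $w=\partial_t\theta_n$ in (6) gives
$$
\begin{aligned}
\delta\|\partial_t\theta_n\|_2^2+\tfrac12Y_n'
&\le\int_\Omega F_n\partial_t\theta_n+\tfrac12\int_\Omega\kappa(\chi_n)_t|\nabla\theta_n|^2-\int_{\partial\Omega}h(\theta_n-\theta_\Gamma)\partial_t\theta_\Gamma\\
&\le\tfrac\delta2\|\partial_t\theta_n\|_2^2+C\big(1+Y_n+\|\partial_t\theta_\Gamma\|_{L^2(\partial\Omega)}^2\big).
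\end{aligned}
$$
By Gronwall's lemma, $\theta_n$ is bounded in $X_T\subset H^1(Q_T)$.

*Limit.* Along a subsequence, $\theta_n\to\theta\in X_T$ weakly in $H^1(Q_T)$ and strongly in $L^2(Q_T)$, and $\theta(0)=\theta^0$. Since
$$\|\theta_n(\cdot-1/n)-\theta_n\|_{L^2(Q_T)}\le n^{-1}\|\partial_t\theta_n\|_{L^2(Q_T)},$$
we have $\vartheta_n\to\Pi(\theta)$ in $L^2(Q_T)$. By (5), $(U_n,\chi_n)$ converges in $C([0,T];L^2)$ to the solution $(U,\chi)$ of Lemma 1 for the temperature $\Pi(\theta)$. The time derivatives, being bounded, converge weakly in $L^2(Q_T)$. We may assume that $\vartheta_n,U_n,\chi_n$ converge a.e.

Each volume term of (6) consists of a bounded a.e. convergent factor, a weakly convergent factor and the test function or its gradient. The boundary term passes to the limit by continuity of the trace. Using the density of $\bigcup\mathcal H_n$, we obtain (1) with $\beta$ in place of $e$ and with source $F(\Pi(\theta),U,\chi)$, which is bounded by $N$.

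*The cutoff is inactive for a short time.* Apply Lemma 2 with $v=\beta^{-1}(e(a)-Nt/c_*)$ and with $v=\beta^{-1}(e(b)+Nt/c_*)$. It gives
$$
e(a)-Nt/c_*\le\beta(\theta)\le e(b)+Nt/c_* .
$$
Hence $a/2\le\theta\le2b$ for
$$t\le\tau:=\frac{c_*}N\min\{e(a)-e(a/2),\ e(2b)-e(b)\}.$$
For these times $\Pi(\theta)=\theta$ and $\beta(\theta)=e(\theta)$, so (1)–(3) hold. ∎

## 4. A priori bounds

In this section $(\theta,U,\chi)$ is any solution on $[0,T]$. **Constants $C$ depend only on $\theta^*$ and upper bounds for $\|U^0\|_\infty$, $|P(0)|$ and $D(T)$.**

By (2), $\mathcal A=\theta-U_t$. By (4), $-(\mathcal B+\mathcal C)\chi_t=\gamma(\theta)\chi_t^2$. Therefore
$$
F=U_t^2-\theta U_t+\gamma(\theta)\chi_t^2-\theta\big(c'(\chi)s(\theta)+2\big)\chi_t .\tag{7}
$$
Define
$$
W=c(\chi)\big(e(\theta)-f(1)\big)+\tfrac12\lambda(\chi)S^2+2\chi,\qquad \eta=c(\chi)s(\theta)+2\chi+U .
$$
The definition of $F$ and formula (7), respectively, turn (1) into the energy and entropy equations
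$$
\int_\Omega W_t\,w+\ell(\chi;\theta,w)=-\int_\Omega pU_t\,w,\tag{8}
$$
$$
\int_\Omega\theta\eta_t\,w+\ell(\chi;\theta,w)=\int_\Omega\big(U_t^2+\gamma(\theta)\chi_t^2\big)w .\tag{9}
$$
Since $f(0)=0$ and $f'=-s$, the function $f$ is negative and decreasing. By (H2) and l'Hôpital's rule,
$$
\frac{e(r)}{r^2}\to\infty,\qquad\frac{e(r)-\bar\theta s(r)}{r^2}\to\infty,\qquad\frac{-f(r)}{r^2}\to\infty\qquad(r\to\infty).\tag{10}
$$

**Lemma 4 (lower bound).** *We have $\theta\ge\theta^\flat(T)>0$, where $\theta^\flat(T)\le\theta_*$ depends only on $T$ and $\theta_*$ and is decreasing in $T$.*

*Proof.* Completing squares in (7) gives $F\ge-\Lambda\theta^2$ on $\{\theta\le\theta_*\}$, where
$$\Lambda=\frac14+\frac{(s(\theta_*)\max c'+2)^2}{4\gamma_*}.$$
By (H2), the equation
$$\int_{v(t)}^{\theta_*}\frac{c_1(r)}{r^2}\,dr=\frac{\Lambda t}{c_*}$$
defines a positive decreasing $C^1$ function on $[0,\infty)$, with $v(0)=\theta_*$ and $c_*e(v)_t=-\Lambda v^2$. On $\{\theta<v\}$ we have $F\ge-\Lambda v^2\ge c(\chi)e(v)_t$. Lemma 2 gives $\theta\ge v\ge v(T)=:\theta^\flat(T)$. ∎

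**Lemma 5 (energy and entropy).**
$$\sup_{t\le T}\|\theta(t)\|_2+\sup_{Q_T}|p|+\int_0^T\|\nabla\log\theta\|_2^2\,dt\le C .$$

*Proof.* Put
$$
E(t)=\int_\Omega(W-\bar\theta\eta+qU)+\frac K2V^2+C_0 .
$$
By (10), $c(\chi)(e(\theta)-\bar\theta s(\theta))\ge\theta^2-C$. The rest of the integrand is $\frac12\lambda(\chi)S^2+(q-\bar\theta)S$ plus bounded terms, so it is bounded below. We can therefore fix $C_0$ so that
$$E\ge1+\|\theta\|_2^2+\tfrac K2V^2 .$$
Subtract (9) with $w=\bar\theta/\theta$ from (8) with $w=1$. Use
$$
\int_\Omega pU_t=KV(V'-P')+\frac d{dt}\int_\Omega qU
$$
and
$$
(\theta-\theta_\Gamma)\Big(1-\frac{\bar\theta}\theta\Big)=\theta+\frac{\theta_\Gamma\bar\theta}\theta-\theta_\Gamma-\bar\theta\ge-\Big(\sqrt{\theta_\Gamma}-\sqrt{\bar\theta}\Big)^2 .
$$
The result is
$$
E'+\bar\theta\kappa_*\|\nabla\log\theta\|_2^2\le KVP'+\int_{\partial\Omega}h\Big(\sqrt{\theta_\Gamma}-\sqrt{\bar\theta}\Big)^2 .
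$$
Since $K|V|\le CE$ and $E(0)\le C$, Gronwall's lemma proves the claim. ∎

The next proposition is the main step. It uses the Sobolev–Poincaré inequality in the form
$$
\|w\|_6\le C\|\nabla w\|_2\quad\text{if }w\in H^1(\Omega)\text{ vanishes on a set of measure at least }|\Omega|/2.\tag{11}
$$

**Proposition 6 (upper bound).** *We have $\theta+|U|\le C$ a.e. in $Q_T$.*

*Proof.* Let $M=\operatorname{ess\,sup}_{Q_T}\theta$, which is finite by the definition of a solution. Equation (2) reads
$$U_t+\lambda(\chi)U=\theta+\lambda(\chi)(1-\chi)-p .$$
By Lemma 5, this gives
$$
|U|\le\|U^0\|_\infty+(M+C)/\lambda_* .\tag{12}
$$
It remains to bound $M$. We may assume that $M$ exceeds any threshold with the same dependence as the constants $C$. In particular, we assume that $M\ge2\max\{1,\theta^*\}$ and that $c_1\ge1$ on $[M/2,\infty)$.

Put
$$
m_k(t)=|\{x:\theta(x,t)>k\}|,\qquad\mu(k)=\int_0^Tm_k\,dt,\qquad y(k)=\int_{Q_T}(\theta-k)^+ .
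$$
By Lemma 5 and Chebyshev's inequality, for large $M$,
$$
m_k(t)\le CM^{-2}\le|\Omega|/2\qquad(k\ge M/4).\tag{13}
$$

*Step 1: the hot set is small.* Apply (11) to $(\log(4\theta/M))^+$, which exceeds $\log2$ where $\theta>M/2$. This gives $m_{M/2}^{1/3}\le C\|\nabla\log\theta\|_2^2$. Multiply by $m_{M/2}^{2/3}\le CM^{-4/3}$ and integrate in time. By Lemma 5,
$$
\mu(M/2)\le CM^{-4/3}.\tag{14}
$$

*Step 2: on the hot set, the phase change absorbs heat.* By (12) and (2),
$$|\mathcal AU_t|+|\mathcal C|\le CM^2 .$$
For large $M$, (10) therefore gives, on $\{\theta>M/2\}$,
$$
\mathcal B+\mathcal C\le\underline c\,\big(f(M/2)-f(1)\big)+CM^2<0,
$$
$$
\mathcal C+c'(\chi)\big(e(M/2)-f(1)\big)\ge\underline c\,e(M/2)-CM^2>0 .
$$
The first inequality and (4) show that $\chi_t\ge0$ there. The second inequality and the definition of $F$ then give
$$
c(\chi)_t\ge0,\qquad F+c(\chi)_t\big(e(\theta)-e(M/2)\big)\le CM^2\qquad\text{on }\{\theta>M/2\}.\tag{15}
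$$

*Step 3: one test function.* For $M/2\le k<M$, put
$$w=(\theta-k)^+,\qquad J=\int_0^\theta c_1(r)(r-k)^+dr .$$
Then $\frac12w^2\le J\le(e(\theta)-e(M/2))\,w$. Since $k\ge\theta^*$, the function $J$ vanishes at $t=0$, and the boundary term of $\ell(\chi;\theta,w)$ is nonnegative. Testing (1) with $w$ and using (15), we get
$$
\frac d{dt}\int_\Omega c(\chi)J+\kappa_*\|\nabla w\|_2^2\le\int_\Omega\big(Fw+c(\chi)_tJ\big)\le CM^2\int_\Omega w .
$$
Integrating in time and using (11) and (13) yields
$$
\sup_{t\le T}\|w\|_2^2+\int_0^T\|w\|_6^2\,dt\le CM^2y(k).\tag{16}
$$

*Step 4: the hot set is not small.* By Hölder's inequality, interpolation of $L^5$ between $L^2$ and $L^6$, and the bound $m_k^{1/4}\le CM^{-1/2}$ from (13),
$$
\|w\|_1\le m_k^{4/5}\|w\|_5\le CM^{-1/2}\,m_k^{11/20}\,\|w\|_2^{1/10}\|w\|_6^{9/10}.
$$
Integrate in time, using Hölder's inequality with exponents $20/11$ and $20/9$, and then (16):
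$$
y(k)\le CM^{-1/2}\mu(k)^{11/20}\big(M^2y(k)\big)^{1/2}.
$$
Thus $y\le CM\mu^{11/10}$ on $[M/2,M)$.

Now $y(k)=\int_k^M\mu$ is positive on this interval, vanishes at $M$, and satisfies $y'=-\mu$ a.e. Hence
$$
-\big(y^{1/11}\big)'=\tfrac1{11}\,\mu\,y^{-10/11}\ge C^{-1}M^{-10/11}.
$$
Integration from $M/2$ to $M$ gives $y(M/2)\ge M/C$. Since also $y(M/2)\le\frac M2\,\mu(M/2)$, we obtain
$$
\mu(M/2)\ge1/C .
$$
Together with (14), this gives $M\le C$. ∎

## 5. Proof of the theorem

### Parts (a) and (b)

Fix $T$. By Lemma 4 and Proposition 6, every solution on a subinterval $[0,t_0]\subset[0,T]$ satisfies
$$\theta^\flat(T)\le\theta\le\theta^\sharp,\qquad|U|\le C,$$
with constants independent of $t_0$. We may take $\theta^\sharp\ge\theta^*$.

These bounds hold at time $t_0$ too, by continuity in $L^2$. Moreover $\theta(t_0)\in H^1$, because $\theta$ is continuous in $L^2$ and essentially bounded in $H^1$. So Proposition 3 applies at time $t_0$, with $a=\theta^\flat(T)$ and $b=\theta^\sharp$. It extends the solution to $\min\{t_0+\tau,T\}$, with $\tau$ independent of $t_0$. Starting from $t_0=0$, finitely many steps reach $T$.

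The $H^1$ regularity of $U$ and $\chi$ follows from Lemma 1. This proves (a).

For (b), extend the solution in this way successively to $[0,1],[0,2],\dots$. The constant in Proposition 6 depends on $T$ only through an upper bound for $D(T)$. It is therefore independent of $T$ when $D(\infty)<\infty$.

### Part (c)

By Section 4, the two solutions take values in a fixed compact set on which $\theta>0$. On this set, $W$ is a Lipschitz function of $(\theta,U,\chi)$, and $\partial_\theta W=c(\chi)c_1(\theta)$ has a positive lower bound. Thus, for some $\delta>0$,
$$
\hat W\hat\theta\ge2\delta\,\hat\theta^2-C(\hat U^2+\hat\chi^2).\tag{17}
$$
Put
$$
\Theta(t)=\int_0^t\hat\theta,\qquad Z(t)=\int_0^t(\hat\theta-\hat\theta_\Gamma)\ \text{ on }\partial\Omega,\qquad R(t)=\hat W(0)-\int_0^t\widehat{pU_t}\,.
$$
The product $pU_t=p(\theta-\mathcal A)$ is a Lipschitz function of the bounded quantities $(\theta,U,\chi,p)$. So (5) gives
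$$
\|\hat U(t)\|_2^2+\|\hat\chi(t)\|_2^2+\|R(t)\|_2^2\le C\Big(\Delta+\int_0^t\|\hat\theta\|_2^2\Big).\tag{18}
$$
Integrate the difference of the two equations (8) over $(0,t)$. Then take $w=\hat\theta(t)=\Theta_t$, whose trace is $Z_t+\hat\theta_\Gamma$. Since $\kappa$ is constant,
$$
\int_\Omega\hat W\hat\theta+\frac12\frac d{dt}\Big(\kappa\|\nabla\Theta\|_2^2+\int_{\partial\Omega}hZ^2\Big)=\int_\Omega R\,\hat\theta-\int_{\partial\Omega}hZ\,\hat\theta_\Gamma .
$$
By (17), (18) and Young's inequality, the function
$$
Y(t)=\delta\int_0^t\|\hat\theta\|_2^2+\frac\kappa2\|\nabla\Theta\|_2^2+\frac12\int_{\partial\Omega}hZ^2
$$
satisfies
$$Y(0)=0,\qquad Y'\le C(\Delta+Y)+\int_{\partial\Omega}h\,\hat\theta_\Gamma^2 .$$
Gronwall's lemma gives $Y(T)\le C\Delta$. With (18), this is the estimate in (c). Uniqueness is the case $\Delta=0$. ∎
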